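\documentclass[a4paper,10pt,reqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thrm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\nablat}{\widetilde{\nabla}}
\newcommand{\nablah}{\widehat{\nabla}}
\newcommand{\trace}{\mathrm{tr}\,}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mc}{\mathbb{M}^{4}(c)}
\newcommand{\pre}{\Re e\,}

\title{A Short Proof of the Spinorial Representation of Surfaces in 4-dimensional Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayard, Lawn and Roth characterized the isometric immersions of a surface into a four-dimensional space form by a Dirac equation. We give a short, self-contained proof of their theorem, which is the same for all values of the curvature. The main point is that the spinor can be cancelled from the Dirac equation. What remains is a linear identity in the Clifford algebra, whose four components are exactly the required conditions.
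\end{abstract}
{\it keywords:} Dirac Operator, Isometric Immersions, Clifford Algebra, Weierstrass Representation.

\section{Introduction}
The Weierstrass data of a minimal surface in $\R^3$ can be regarded as a harmonic spinor. More generally, T. Friedrich \cite{Fr} showed that isometric immersions of a surface into $\R^3$ with mean curvature $H$ correspond locally to unit solutions of $D\varphi=H\varphi$, and B. Morel \cite{Mo} treated the other three-dimensional space forms. P. Bayard, M.-A. Lawn and J. Roth \cite{BLR} then obtained the corresponding result for the four-dimensional space form $\Mc$ of curvature $c$. It is Theorem \ref{thm1} below.

Their proof has two steps. The first, and longer, one derives a Killing type equation from the Dirac equation. It splits the spinor into four components, studies the traces and symmetries of eight auxiliary bilinear forms, uses a rank argument, and treats the zeros of the components separately. The second step computes the equations of Gauss, Codazzi and Ricci and applies the fundamental theorem of submanifolds.

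Simpler arguments exist for flat ambient spaces. In $\R^4$, P. Romon and J. Roth \cite{RR} gave a proof in conformal coordinates, and P. Bayard \cite{Bay2} pointed out that the immersion can be obtained directly by checking the representation formula of \cite[Section 5]{BLR}. For the analogous theorem in Minkowski space, V. Patty-Yujra \cite[Section 3.1]{Pa}, following \cite{Fr,Bay1,BP}, expands $\nabla\varphi$ in a basis built from $\varphi$ and evaluates the coefficients one at a time. The paper \cite{BLR2} covers all dimensions and curvatures, but it uses a larger spinor bundle and starts from the Killing type equation. For $c\neq0$ we know of no proof of Theorem \ref{thm1} other than the original one.

The purpose of this note is to reduce the first step, for every $c$, to a single identity. By a dimension count, the conditions on the norms of the half-spinors say that $\nabla_X\varphi=\eta(X)\cdot\varphi+\lambda X\cdot\varphi$ for some bivector $\eta(X)$, where $4\lambda^2=c$. The Dirac equation then says that a certain odd element of the Clifford algebra annihilates $\varphi$. Such an element must be zero, and this gives
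$$e_1\cdot\eta(e_1)+e_2\cdot\eta(e_2)=\vec H.$$
The Killing type equation, the symmetry of the second fundamental form and the value of its trace are all read off from this identity. In the second step we keep the curvature as one bivector, so that the equations of Gauss, Codazzi and Ricci are never computed.

The cancellation of $\varphi$ from the Dirac equation is the point which we have not found in earlier work. The other ideas are known. Cancellation for bivectors is used in \cite[Section 3]{BLR}, and normalized spinors are treated as invertible elements of an algebra in \cite{Bay1,Bay2,BLR2}. Regarding a Killing type equation as a modified connection is standard, see \cite{BFGK} and \cite[Section 5]{BLR2}. We use no result of \cite{BLR}, and we include a proof of the fundamental theorem.

\section{Preliminaries}
Throughout, $(M^2,g)$ is an oriented Riemannian surface and $E$ is an oriented vector bundle of rank $2$ on $M$, with a metric and a compatible connection. We give $V=TM\oplus E$ the direct sum metric and the direct sum connection $\nabla$. We write $X,Y$ for sections of $TM$, $\xi$ for a section of $E$ and $Z,Z'$ for sections of $V$. Local positive orthonormal frames of $TM$ and $E$ are denoted by $(e_1,e_2)$ and $(e_3,e_4)$.

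\subsection{The fundamental theorem}\label{secfund}
Let $B:TM\times TM\to E$ be bilinear and symmetric. It defines a metric connection on $V$,
\begin{equation}\label{gw}
\nablat_X(Y+\xi)=\nabla_X(Y+\xi)+B(X,Y)-\sum_{j=1,2}\langle B(X,e_j),\xi\rangle e_j,
\end{equation}
whose curvature we denote by $\widetilde R$. The symmetry of $B$ gives
\begin{equation}\label{torsion}
\nablat_XY-\nablat_YX=[X,Y].
\end{equation}
By the formulas of Gauss and Weingarten, a map $F:M\to\Mc$ is an \emph{isometric immersion with normal bundle $E$ and second fundamental form $B$} exactly when $dF$ extends to a bundle isometry $V\to F^*T\Mc$ which carries $\nablat$ to the Levi-Civita connection. The following theorem and its method of proof are classical (see \cite{Te} and \cite[Chapter 1]{DT}).

\begin{thrm}
Such an immersion exists near every point of $M$ if and only if
\begin{equation}\label{curvV}
\widetilde R(X,Y)Z=c\big(\langle Y,Z\rangle X-\langle X,Z\rangle Y\big)
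\end{equation}
for all $X,Y,Z$. It then exists on every simply connected open set $U\subset M$.
\end{thrm}
\begin{proof}
The condition is necessary, since its right-hand side is the curvature of $\Mc$. Conversely, add a trivial line bundle $\R\nu$ to $V$ and set
$$\nabla'_XZ=\nablat_XZ-c\langle X,Z\rangle\nu,\qquad\nabla'_X\nu=X.$$
Since $\nablat$ is metric and satisfies \eqref{torsion}, the curvature of $\nabla'$ is
$$R'(X,Y)\nu=0,\qquad R'(X,Y)Z=\widetilde R(X,Y)Z-c\big(\langle Y,Z\rangle X-\langle X,Z\rangle Y\big)=0.$$
Hence there is a parallel trivialization $\Phi:(V\oplus\R\nu)_{|U}\to\R^5$. For $F=\Phi(\nu)$ we get
\begin{equation}\label{dF}
dF(X)=\Phi(X),\qquad X\big(\Phi(Z)\big)=\Phi(\nablat_XZ)-c\langle X,Z\rangle F.
\end{equation}
If $c\neq0$, extend the metric by $\nu\perp V$ and $\langle\nu,\nu\rangle=1/c$. This metric is $\nabla'$-parallel, so it becomes a constant scalar product on $\R^5$, and $F$ takes its values in a component $\Mc$ of the quadric $\langle x,x\rangle=1/c$. If $c=0$, then $V$ and its metric are $\nabla'$-parallel, so $\Phi(V)$ is a fixed Euclidean hyperplane, and $F$ takes its values in a translate $\Mc$ of it. In both cases $\Phi$ maps $V_p$ isometrically onto $T_{F(p)}\Mc$. By \eqref{dF} it extends $dF$ and carries $\nablat$ to the Levi-Civita connection.
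\end{proof}

\subsection{The twisted spinor bundle}
Fix spin structures on $TM$ and $E$. The bundle $\Sigma=\Sigma M\otimes\Sigma E$, with the tensor product connection $\nabla$ and the Clifford product
$$X\cdot(\alpha\otimes\sigma)=(X\cdot\alpha)\otimes(\sigma^+-\sigma^-),\qquad \xi\cdot(\alpha\otimes\sigma)=\alpha\otimes(\xi\cdot\sigma),$$
is the spinor bundle of $V$ (see \cite{Ba}). Its Dirac operator is $D=e_1\cdot\nabla_{e_1}+e_2\cdot\nabla_{e_2}$. We need only the following standard facts \cite{LM}.

The bundle $\Sigma$ has real rank $8$ and carries a parallel hermitian product. Vectors act by skew-hermitian maps, with $Z\cdot Z=-|Z|^2$. The eigenbundles $\Sigma^\pm$ of $\omega_4=-e_1\cdot e_2\cdot e_3\cdot e_4$ for the eigenvalues $\pm1$ are orthogonal and parallel. Even elements of the real Clifford algebra $Cl(V)$ preserve them, and odd elements exchange them. We write $\varphi=\varphi^++\varphi^-$ accordingly.

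The bivectors $\Lambda^2V\subset Cl(V)$, spanned by the $e_i\cdot e_j$ with $i<j$, also act on $\Sigma$ by skew-hermitian maps. They act on $V$ by $\ad(a)Z=a\cdot Z-Z\cdot a$, that is,
\begin{equation}\label{ad}
\ad(e_i\cdot e_j)Z=2\langle e_i,Z\rangle e_j-2\langle e_j,Z\rangle e_i,
\end{equation}
and $\ad:\Lambda^2V\to\mathfrak{so}(V)$ is an isomorphism of Lie algebras. In a local spinorial frame, any metric connection on $V$ reads $d+\ad(\theta)$, for a $1$-form $\theta$ with values in the bivectors. Its \emph{lift} to $\Sigma$ is $d+\theta$. The Clifford product satisfies the Leibniz rule for this pair of connections, and their curvatures are $\ad(\rho)$ and $\rho$, where $\rho=d\theta+\theta\wedge\theta$ again takes its values in the bivectors. The connection $\nabla$ of $\Sigma$ is the lift of the connection $\nabla$ of $V$.

\subsection{Spin geometry of the second fundamental form}\label{secspin}
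Let $\lambda\in\R\cup i\R$ and $c=4\lambda^2$. For any bilinear map $B:TM\times TM\to E$, put
$$\eta_B(X)=-\frac12\sum_{j=1,2}e_j\cdot B(X,e_j)\ \in\Lambda^2V.$$
Assume that $B$ is symmetric. By \eqref{ad}, the connection \eqref{gw} is $\nabla-\ad(\eta_B)$, so its lift is $\nablat=\nabla-\eta_B$. Let $\rho$ be the curvature of this lift, so that $\widetilde R=\ad(\rho)$, and define a further connection on $\Sigma$ by
$$\nablah_X\varphi=\nablat_X\varphi-\lambda X\cdot\varphi.$$
In the curvature of $\nablah$, the terms linear in $\lambda$ add up to $-\lambda(\nablat_XY-\nablat_YX-[X,Y])$, which is zero by \eqref{torsion}. This curvature is therefore the Clifford product by
$$\Omega(X,Y)=\rho(X,Y)+\lambda^2(X\cdot Y-Y\cdot X),$$
a real bivector because $\lambda^2\in\R$. By \eqref{ad},
$$\ad\big(\Omega(X,Y)\big)Z=\widetilde R(X,Y)Z-c\big(\langle Y,Z\rangle X-\langle X,Z\rangle Y\big).$$
Since $\ad$ is injective, \emph{equation \eqref{curvV} is equivalent to $\Omega=0$.}

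\section{Main result}
\begin{thm}[Bayard, Lawn and Roth \cite{BLR}]\label{thm1}
Let $M$, $E$ and $\Sigma$ be as above, let $\lambda\in\R\cup i\R$, $c=4\lambda^2$ and $\vec H\in\Gamma(E)$. Consider the following statements.
\begin{enumerate}
\item There is $\varphi\in\Gamma(\Sigma)$, with $\varphi^+$ and $\varphi^-$ nowhere zero, such that
\begin{equation}\label{dirac}
D\varphi=\vec H\cdot\varphi-2\lambda\varphi
\end{equation}
and, for all $X\in TM$ and both signs,
\begin{equation}\label{norm}
X|\varphi^\pm|^2=2\pre\langle\lambda X\cdot\varphi^\mp,\varphi^\pm\rangle.
\end{equation}
\item There are $\varphi\in\Gamma(\Sigma)$, with $\varphi^+$ and $\varphi^-$ nowhere zero, and a symmetric bilinear map $B:TM\times TM\to E$ with $\frac12\trace B=\vec H$, such that, for all $X\in TM$,
\begin{equation}\label{killing}
\nabla_X\varphi=-\frac12\sum_{j=1,2}e_j\cdot B(X,e_j)\cdot\varphi+\lambda X\cdot\varphi.
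\end{equation}
\item There is a symmetric bilinear map $B:TM\times TM\to E$ such that $(M,g)$ admits local isometric immersions into $\Mc$ with normal bundle $E$, second fundamental form $B$ and mean curvature vector $\vec H$.
\end{enumerate}
Statements 1 and 2 are equivalent, with the same $\varphi$, and they imply 3, with the same $B$. Statement 3 implies 1 and 2 on every simply connected open subset of $M$. Thus the three statements are locally equivalent. If $M$ is simply connected, they are globally equivalent and the immersion is defined on all of $M$. The spinor determines $B$ by
\begin{equation}\label{formulaB}
\langle B(X,Y),\xi\rangle=\sum_\pm\frac{\pre\big\langle X\cdot\nabla_Y\varphi^\pm+Y\cdot\nabla_X\varphi^\pm+2\lambda\langle X,Y\rangle\varphi^\mp,\ \xi\cdot\varphi^\pm\big\rangle}{2|\varphi^\pm|^2}.
\end{equation}
\end{thm}

Statements 2 and 3 are related by the following proposition, and statements 1 and 2 by the lemma after it.

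\begin{prop}\label{prop1}
Let $B$ be symmetric. If \eqref{killing} has a solution with $\varphi^+$ and $\varphi^-$ nowhere zero, then \eqref{curvV} holds. Conversely, if \eqref{curvV} holds, there is such a solution on every simply connected open set $U\subset M$.
\end{prop}

\begin{lem}\label{lem1}
A spinor field $\varphi$ with $\varphi^+$ and $\varphi^-$ nowhere zero satisfies \eqref{dirac} and \eqref{norm} if and only if it satisfies \eqref{killing} for some symmetric $B$ with $\frac12\trace B=\vec H$. In that case $B$ is given by \eqref{formulaB}.
\end{lem}

Lemma \ref{lem1} is proved in Section \ref{secpflem}. Both results rest on one algebraic fact. We give $Cl(V_p)$ the scalar product for which the monomials $e_{i_1}\cdots e_{i_k}$, with $i_1<\dots<i_k$ and $0\leq k\leq4$, are orthonormal.

\begin{lem}\label{alg}
Let $\varphi\in\Sigma_p$ with $\varphi^+\neq0$ and $\varphi^-\neq0$. If $a,b\in Cl(V_p)$ are both even or both odd, then
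\begin{equation}\label{isom}
\langle a,b\rangle=\sum_\pm\frac{\pre\langle a\cdot\varphi^\pm,b\cdot\varphi^\pm\rangle}{2|\varphi^\pm|^2}.
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] if $a$ is even or odd and $a\cdot\varphi=0$, then $a=0$;
\item[(ii)] $\Lambda^2V_p\cdot\varphi=\{\psi\in\Sigma_p:\ \pre\langle\psi,\varphi^+\rangle=\pre\langle\psi,\varphi^-\rangle=0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to check \eqref{isom} on monomials. They act unitarily, so on the right-hand side we may replace $(a,b)$ by $(b^{-1}\cdot a,1)$. If $a=b$ we get $1$. Otherwise $b^{-1}\cdot a$ is, up to sign, either some $e_i\cdot e_j$ with $i<j$, or $\omega_4$. The first is skew-hermitian and gives $0$. The second gives $\frac12-\frac12=0$.

In (i), the spinors $a\cdot\varphi^+$ and $a\cdot\varphi^-$ lie in different summands of $\Sigma_p^+\oplus\Sigma_p^-$. Hence both vanish, and $|a|^2=0$ by \eqref{isom}. In (ii), the left-hand side is contained in the right-hand side, because bivectors are skew-hermitian and preserve $\Sigma_p^\pm$. The left-hand side has dimension $6$ by (i), and the right-hand side has dimension $8-2$.
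\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Equation \eqref{killing} reads $\nablah\varphi=0$. It implies $\Omega(X,Y)\cdot\varphi=0$, so $\Omega=0$ by Lemma \ref{alg}(i). By Section \ref{secspin}, this is \eqref{curvV}.

Conversely, \eqref{curvV} makes $\nablah$ flat. The solutions of \eqref{killing} on $U$ then form a real vector space $\mathcal K$ of dimension $8$, and exactly one of them passes through each element of $\Sigma_{|U}$. This defines a smooth map $\Sigma_{|U}\to\mathcal K$. The total spaces of $\Sigma^+_{|U}$ and $\Sigma^-_{|U}$ have dimension $6$, so their images have measure zero. A solution outside these images takes no value in $\Sigma^+\cup\Sigma^-$, which means that $\varphi^+$ and $\varphi^-$ are nowhere zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemma \ref{lem1} gives the equivalence of 1 and 2, and formula \eqref{formulaB}. By Section \ref{secfund}, statement 3 amounts to \eqref{curvV} for a symmetric $B$ with $\frac12\trace B=\vec H$, and the immersion then exists on every simply connected open set. Proposition \ref{prop1} gives the remaining implications.
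\end{proof}

\begin{rem}
Two conventions which are implicit in \cite[Theorem 1]{BLR} are made explicit above. Neither can be dropped, even for $\lambda=0$ and $\vec H=0$.

First, on a general surface, 3 implies 1 only locally. Take a flat torus with a non-trivial spin structure, and let $E$, its connection and its spin structure be trivial. Statement 3 holds with $B=0$. But $D^2=\nabla^*\nabla$, so a global solution of $D\varphi=0$ is parallel, and it vanishes because some loop has holonomy $-1$.

Second, $B$ must be symmetric in 2. On the unit sphere $S^2\subset\R^3\subset\R^4$ with inner normal $N$, let $\varphi$ be a solution of \eqref{killing} for $B(X,Y)=\langle X,Y\rangle N$, with $\varphi^\pm$ nowhere zero. Then $(1+e_1\cdot e_2)\cdot\varphi$ solves \eqref{killing} for the trace-free form $\langle JX,Y\rangle N$, where $J$ is the rotation by $\pi/2$. Yet no open part of $S^2$ is isometric to a minimal surface of $\R^4$, since its curvature is positive.
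\end{rem}

\section{Proof of Lemma \ref{lem1}}\label{secpflem}
Since $X|\varphi^\pm|^2=2\pre\langle\nabla_X\varphi,\varphi^\pm\rangle$, the conditions \eqref{norm} can be written as
$$\pre\langle\nabla_X\varphi-\lambda X\cdot\varphi,\varphi^\pm\rangle=0.$$
By Lemma \ref{alg}(ii), they hold if and only if
\begin{equation}\label{eta}
\nabla_X\varphi=\eta(X)\cdot\varphi+\lambda X\cdot\varphi
\end{equation}
for some $1$-form $\eta$ with values in $\Lambda^2V$. This form is unique and smooth, because $a\mapsto a\cdot\varphi$ is an injective bundle map on $\Lambda^2V$. Following the splitting $\Lambda^2V=\Lambda^2TM\oplus\Lambda^2E\oplus(TM\otimes E)$, we write it uniquely as
$$\eta(X)=\langle u,X\rangle\,e_1\cdot e_2+\langle v,X\rangle\,e_3\cdot e_4+\eta_B(X),$$
with $u,v\in\Gamma(TM)$ and $B:TM\times TM\to E$ bilinear, but not yet known to be symmetric.

Given \eqref{eta}, we have $D\varphi-\vec H\cdot\varphi+2\lambda\varphi=T\cdot\varphi$, where
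\begin{align*}
T&=e_1\cdot\eta(e_1)+e_2\cdot\eta(e_2)-\vec H\\
&=u\cdot e_1\cdot e_2+v\cdot e_3\cdot e_4+\Big(\frac12\trace B-\vec H\Big)-\frac12\,e_1\cdot e_2\cdot\big(B(e_1,e_2)-B(e_2,e_1)\big).
\end{align*}
The element $T$ is odd, so by Lemma \ref{alg}(i) the Dirac equation \eqref{dirac} is equivalent to $T=0$. The four terms of $T$ lie in the independent subspaces
$$TM,\qquad TM\cdot e_3\cdot e_4,\qquad E,\qquad e_1\cdot e_2\cdot E$$
of $Cl(V)$. Hence $T=0$ if and only if $u=0$, $v=0$, $\frac12\trace B=\vec H$ and $B$ is symmetric. As \eqref{killing} is \eqref{eta} with $u=v=0$, this proves both directions of the equivalence.

Finally, \eqref{killing} gives $\nabla_X\varphi^\pm=\eta_B(X)\cdot\varphi^\pm+\lambda X\cdot\varphi^\mp$, and thus
$$X\cdot\nabla_Y\varphi^\pm+Y\cdot\nabla_X\varphi^\pm+2\lambda\langle X,Y\rangle\varphi^\mp=a\cdot\varphi^\pm,\qquad a=X\cdot\eta_B(Y)+Y\cdot\eta_B(X).$$
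The element $a$ is odd, and its part of degree one is $B(X,Y)$. Formula \eqref{formulaB} is therefore \eqref{isom} with $b=\xi$.\hfill$\square$

\section{The Weierstrass representation in $\R^4$}
The proof of Theorem \ref{thm1} is complete. We add that the connection $\nablat$ also yields the representation formula of \cite[Theorem 2]{BLR} in a few lines. For $c=0$ this leads from statement 2 to the immersion without any use of curvature, as in \cite[Section 4]{BLR2}.

Let $\lambda=0$, and let $\varphi$ satisfy $D\varphi=\vec H\cdot\varphi$ and $|\varphi^+|=|\varphi^-|=1$. In a spinorial frame, vectors and half-spinors are represented isometrically by quaternions, denoted by brackets, in such a way that $[Z\cdot\psi^-]=[Z][\psi^-]$ and $[Z\cdot\psi^+]=-\overline{[Z]}[\psi^+]$. On $\Sigma^+$, changes of frame act on the left by unit quaternions, and bivectors by imaginary quaternions. The pairing $\langle\langle\psi,\chi\rangle\rangle=\overline{[\chi]}[\psi]$ on $\Sigma^+$ is therefore well defined, and it is parallel for the lift of any metric connection. Put
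$$\Xi(Z)=\langle\langle Z\cdot\varphi^-,\varphi^+\rangle\rangle=\overline{[\varphi^+]}\,[Z]\,[\varphi^-]\ \in\HH\simeq\R^4.$$

\begin{prop}
The restriction of $\Xi$ to $TM$ is a closed $1$-form. If $M$ is simply connected, $F=\int\Xi$ is an isometric immersion into $\R^4$ with normal bundle $E$, second fundamental form \eqref{formulaB} and mean curvature vector $\vec H$.
\end{prop}
\begin{proof}
Since $[\varphi^\pm]$ are unit quaternions, $\langle\Xi(Z),\Xi(Z')\rangle=\langle Z,Z'\rangle$. Lemma \ref{lem1} gives $\nablat\varphi^\pm=0$, hence
$$X\big(\Xi(Z)\big)=\Xi(\nablat_XZ).$$
By \eqref{torsion}, $d\Xi(X,Y)=\Xi(\nablat_XY-\nablat_YX-[X,Y])=0$. Thus $F$ exists, and $\Xi$ is a bundle isometry which extends $dF$ and carries $\nablat$ to the flat connection of $\R^4$.
\end{proof}

\end{document}
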